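\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\mathcal{H}^{N-1}}
\newcommand{\WH}{W^{1,\mathcal{H}}_0(\Omega)}

\title[Unique continuation for double phase problems]{The critical exponent for unique continuation in Kirchhoff double phase problems with bounded weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the double phase equation
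\[
-\operatorname{div}\left(\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\right)=V(x)u\quad\text{in }\Omega\subseteq\R^N,
\]
where $q>2$ and both $\mu\ge0$ and $V$ are merely bounded and measurable. We show that unique continuation has a critical exponent. If $(N-3)(q-2)<2$, then a nontrivial solution has no zero of infinite order and its nodal set has measure zero. If $(N-3)(q-2)>2$, then for a suitable weight there is a nontrivial bounded solution which vanishes on a half-ball. For every $q>2$, a solution with a zero of infinite order vanishes near that zero. As a consequence, below the critical exponent the least energy sign-changing solution of the corresponding degenerate Kirchhoff problem divides the domain, up to a null set, into exactly two nodal domains. The proofs use the finiteness of the flux through the nodal set, a blow-up argument, and an infinite-dimensional argument of Poincar\'e--Miranda type.
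\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$, $N\ge2$, be a domain and let $q>2$. This paper is concerned with the nodal set $\{u=0\}$ of solutions of the double phase equation
\begin{equation}\label{eq}
-\operatorname{div}\left(\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\right)=V(x)u\quad\text{in }\Omega
\end{equation}
and of the possibly degenerate Kirchhoff problem
\begin{equation}\label{kirchhoff}
\begin{aligned}
-\psi(\Phi(u))\operatorname{div}\left(\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\right)&=f(x,u)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\Phi(u)=\int_\Omega\big(\frac12|\nabla u|^2+\frac{\mu}{q}|\nabla u|^q\big)\dd x$. The weight $\mu\ge0$ is only bounded and measurable.

Double phase energies $\int(|\nabla u|^p+\mu|\nabla u|^q)\dd x$ go back to Zhikov \cite{Zh}. Their regularity theory, developed by Colombo-Mingione \cite{CM}, needs a H\"older continuous weight and $q$ close to $p$. Otherwise minimizers may be discontinuous, even on fractal sets, see Fonseca-Mal\'y-Mingione \cite{FMM}, Balci-Diening-Surnachev \cite{BDS} and the survey of De Filippis-Mingione \cite{DM}.

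The existence theory, by contrast, works for all bounded weights. Crespo-Blanco-Gasi\'nski-Winkert \cite{CGW} obtained two constant sign solutions and a least energy sign-changing solution of \eqref{kirchhoff}, also for a general lower exponent $p$. For related results see Liu-Dai \cite{LD}, Crespo-Blanco-Winkert \cite{CW}, Shuai \cite{Sh} and Bhowmick-Ghosh-Saoudi \cite{BGS}. These methods give no information on the size of the nodal set. In particular, they do not exclude that the sign-changing solution vanishes on an open set.

This is a question of unique continuation. For linear equations the answer is positive if the leading coefficients are Lipschitz, see Aronszajn-Krzywicki-Szarski \cite{AKS} and Garofalo-Lin \cite{GL}. For zero sets of positive measure see de Figueiredo-Gossez \cite{dFG}. In the plane, measurable coefficients are allowed, see Alessandrini \cite{Al}. For $N\ge3$ the examples of Pli\'s \cite{Pl} and Miller \cite{Mi} show that H\"older continuous coefficient matrices are not. None of these results applies to \eqref{eq}, since its coefficient $1+\mu|\nabla u|^{q-2}$ is only measurable and need not be bounded. The examples suggest that unique continuation should fail for all $N\ge3$. We show that it holds up to a critical value of $q$ and fails beyond it.

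We use the following hypotheses.
\begin{enumerate}[label=\textnormal{(H$_\arabic*$)}]
\item $\Omega\subseteq\R^N$ is open and connected, $N\ge2$, $q>2$, $\mu$ is measurable with $0\le\mu\le\Lambda$, and $V\in L^\infty(\Omega)$.
\item $(N-3)(q-2)<2$.
\item $N\ge3$, $\Omega$ is bounded and Lipschitz, and $\psi(s)=a_0+b_0s^{\vartheta-1}$ with $a_0\ge0$, $b_0>0$, $\vartheta\ge1$ and $q\vartheta<2^*=\frac{2N}{N-2}$. The Carath\'eodory function $f$ and its primitive $F(x,s)=\int_0^sf(x,t)\dd t$ satisfy, uniformly for a.a.\,$x\in\Omega$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|f(x,s)|\le c(1+|s|^{r-1})$ for some $r<2^*$;
\item $f(x,s)s/|s|^{q\vartheta}\to+\infty$ as $|s|\to\infty$;
\item as $s\to0$, $f(x,s)=o(|s|)$ if $a_0>0$ and $f(x,s)=o(|s|^{2\vartheta-1})$ if $a_0=0$;
\item $f(x,s)s-q\vartheta F(x,s)$ is nondecreasing in $|s|$ on each half-line;
\item $f(x,s)/|s|^{q\vartheta-1}$ is strictly increasing in $s$ on each open half-line.
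\end{enumerate}
\end{enumerate}
Together, (H$_1$) and (H$_3$) are the assumptions of \cite{CGW} for $p=2$. We write
\[
G_u=\mu|\nabla u|^{q-2}\nabla u,\qquad\sigma_u=\nabla u+G_u,\qquad E_u=\sigma_u\cdot\nabla u=|\nabla u|^2+\mu|\nabla u|^q.
\]

\begin{definition}\label{def}
A locally bounded function $u\in W^{1,2}_{\rm loc}(\Omega)$ with $E_u\in L^1_{\rm loc}(\Omega)$ is a solution of \eqref{eq} if
\[
\int_\Omega\sigma_u\cdot\nabla v\dd x=\int_\Omega Vuv\dd x
\]
for all $v=\chi g(u)$, where $\chi$ is Lipschitz with compact support in $\Omega$ and $g\colon\R\to\R$ is Lipschitz and piecewise $C^1$. A point $x_0$ is a zero of infinite order if $\|u\|_{L^2(B_r(x_0))}=O(r^k)$ as $r\to0$ for every $k$.
\end{definition}

Smooth functions need not be dense in the energy space. The definition covers bounded weak solutions in the full energy space as well as those in the closure of smooth functions. Our main results are the following two theorems.

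\begin{theorem}\label{thm:uc}
Let hypotheses \textnormal{(H$_1$)} and \textnormal{(H$_2$)} be satisfied and let $u\not\equiv0$ be a solution of \eqref{eq}. Then $\{u=0\}$ has Lebesgue measure zero and $u$ has no zero of infinite order.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $(N-3)(q-2)>2$ with $q>2$. Then there are a measurable weight $0\le\mu\le1$ and a bounded solution $u$ of \eqref{eq} in $B_1$, with $V=0$, which vanishes on $B_1\cap\{x_N<0\}$ and takes both signs in every neighborhood of every point of $B_1\cap\{x_N=0\}$. Moreover, $u$ is a limit of Lipschitz functions in the energy norm.
\end{theorem}

Thus unique continuation holds for all $q$ if $N\le3$, and for $N\ge4$ the critical exponent is
\[
q_*=\frac{2(N-2)}{N-3}.
\]
A local form of strong unique continuation survives above $q_*$.

\begin{theorem}\label{thm:local}
Let hypothesis \textnormal{(H$_1$)} be satisfied. If a solution of \eqref{eq} has a zero of infinite order at $x_0\in\Omega$, then it vanishes in a neighborhood of $x_0$.
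\end{theorem}

Finally we return to \eqref{kirchhoff}. As in \cite{CGW}, weak solutions and test functions lie in $\WH$, the closure of $C_c^\infty(\Omega)$ in the Musielak-Orlicz Sobolev space of $\mathcal H(x,t)=t^2+\mu(x)t^q$. Since solutions need not be continuous, we call $\{\pm u>0\}$ a \emph{single nodal domain} if every measurable subset $D$ of it with $u\one_D\in\WH$ is null or has full measure in it.

\begin{theorem}\label{thm:kirchhoff}
Let hypotheses \textnormal{(H$_1$)--(H$_3$)} be satisfied. Then every nontrivial weak solution of \eqref{kirchhoff} is nonzero almost everywhere and has no zero of infinite order. If $y_0$ is a least energy sign-changing solution, then $\{y_0>0\}$ and $\{y_0<0\}$ are single nodal domains which cover $\Omega$ up to a null set. Hypothesis \textnormal{(H$_2$)} follows from \textnormal{(H$_3$)} if $N\le4$ or $\vartheta\ge9/8$.
\end{theorem}

\begin{remark}
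We do not decide the borderline case $q=q_*$. The example in Theorem \ref{thm:counter} is local, and we do not claim that it is a least energy solution of a Dirichlet problem. We treat only the lower exponent $p=2$. For other $p$ the case $\mu=0$ is the unique continuation problem for the $p$-Laplacian, see Granlund-Marola \cite{GM}, about which we prove nothing.
\end{remark}

The proof of Theorem \ref{thm:uc} has two parts. Where $u$ has small slope, the rough term is superlinear in $u$, and this gain compensates for the lack of regularity. This yields Theorem \ref{thm:local}. It says nothing at boundary points of $\{u=0\}$ where the slope is not small. To exclude those, we use that the total flux through each level set is bounded. Under (H$_2$) this forces $\{u=0\}$ to have finite perimeter, and a blow-up at its reduced boundary gives a contradiction. We borrow the weighted frequency function from Kukavica \cite{Ku}, the estimates on level strips from Boccardo-Gallou\"et \cite{BG}, and the use of Sobolev's inequality on spheres from Bella-Sch\"affner \cite{BS} and Hirsch-Sch\"affner \cite{HS}.

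The value of $q_*$ can be guessed as follows. A wire of length $h$ and radius $s$ in the $q$-phase, held at potential one, loses a current $hs^{N-3}$ to its surroundings. It can carry that current if $s\gg h^{q/2}$. For $h^{1-N}$ such wires the total loss can tend to zero with $h$ exactly when $q>q_*$. To prove Theorem \ref{thm:counter}, we build two trees of such wires and use them to charge small balls whose field cancels on a half-space. Weights with fractal support were used in \cite{FMM,BDS} to produce singularities. Discrete measures which annihilate holomorphic or harmonic functions are classical, see Brown-Shields-Zeller \cite{BSZ} and Bonsall \cite{Bo}.

Section \ref{S2} collects basic estimates. Section \ref{S3} treats small solutions and proves Theorem \ref{thm:local}. Theorems \ref{thm:uc}, \ref{thm:counter} and \ref{thm:kirchhoff} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

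\section{Preliminaries}\label{S2}

We write $B_r=B_r(0)$, $\|v\|_r=\|v\|_{L^2(B_r)}$, $q'=q/(q-1)$, and $(v)_D$ for the mean of $v$ over a set $D$. Constants may depend on $N$, $q$ and $\Lambda$ without mention.

If $u$ is a solution, then so is $-u$, and $u/K$ is a solution for the weight $K^{q-2}\mu$. The function
\[
u_{x_0,r}(x)=r^{-1}u(x_0+rx)
\]
is a solution for the weight $\mu(x_0+r\,\cdot)$ and the potential $r^2V(x_0+r\,\cdot)$, so this scaling preserves $\Lambda$. We also note that
\begin{equation}\label{Gbound}
|G_u|^{q'}\le\Lambda^{q'-1}E_u.
\end{equation}
Let $w$ be $u-k$ or $(u-k)^+$ and let $0\le\chi\le1$. Testing with $\chi^qw$ and using Young's inequality gives
\begin{equation}\label{cacc}
\int\chi^qE_w\dd x\le C\int\left(|\nabla\chi|^2|w|^2+\mu|\nabla\chi|^q|w|^q+|Vuw|\right)\dd x,
\end{equation}
where the last term is integrated over the support of $\chi$.

\begin{lemma}\label{lem:basic}
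Let $u$ be a solution in $B_R$ with $|u|\le K$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $0<\ell\le1$, $r+\ell\le R$ and $\|V\|_\infty\le\ell^{-2}$, then $\int_{B_r}E_{u^\pm}\dd x\le C(K)\ell^{-q}\|u^\pm\|_{r+\ell}^2$.
\item If $r<R$ and $\|V\|_\infty\le1$, then $\sup_{B_r}|u|\le C(K,r,R)\|u\|_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge0$ and $w=(u-k)^+$ we have $w^q\le K^{q-2}w^2$. With $k=0$, \eqref{cacc} gives (i). For general $k$ it gives
\[
\int_{B_r}|\nabla w|^2\dd x\le C\ell^{-q}\|w\|^2_{r+\ell}+Ck^2|B_{r+\ell}\cap\{u>k\}|.
\]
De Giorgi's iteration \cite[Chapter 7]{Gi}, in which the power of $\ell$ plays no role, yields (ii).
\end{proof}

We need a three ball inequality whose constant tends to one as the radii merge.

\begin{lemma}\label{lem:three}
Let $h\in W^{1,2}(B_\rho)$ solve $\Delta h+Vh=0$, where $\rho^2\|V\|_\infty\le1$. If $d>0$ and $r\ee^d\le\rho$, then
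\[
\|h\|_r^2\le\exp\left(2d\rho^2\|V\|_\infty\right)\|h\|_{r\ee^{-d}}\|h\|_{r\ee^d}.
\]
\end{lemma}

\begin{proof}
Let $h\not\equiv0$. We put $H(r)=\|h\|_r^2$, $D(r)=\int_{B_r}|\nabla h|^2(r^2-|x|^2)\dd x$, $z=x\cdot\nabla h$ and $g=\frac14(r^2-|x|^2)\Delta h$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(B_r)$. The divergence theorem and Rellich's identity for the vector field $(r^2-|x|^2)x$ give
\[
rH'=NH+2\langle h,z\rangle,\quad D=2\langle h,z-2g\rangle,\quad rD'=ND+4\|z-g\|_r^2-4\|g\|_r^2.
\]
Where $H>0$, the Cauchy-Schwarz inequality therefore yields
\[
r\Big(\frac DH\Big)'=\frac{4}{H^2}\Big(H\|z-g\|_r^2-H\|g\|_r^2-\langle h,z-g\rangle^2+\langle h,g\rangle^2\Big)\ge-\frac14r^2\|V\|_\infty.
\]
Moreover $|rH'/H-N-D/H|=4|\langle h,g\rangle|/H\le r^2\|V\|_\infty$. Hence $L(t)=\log H(\ee^t)$ satisfies $L'(t_2)-L'(t_1)\ge-3\rho^2\|V\|_\infty$ for $t_1<t_2$. In particular $L'$ stays bounded above as $t$ decreases, so $H>0$ on $(0,\rho]$. Integration gives $L(t+d)+L(t-d)-2L(t)\ge-3d\rho^2\|V\|_\infty$, which implies the assertion.
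\end{proof}

We will use two facts from geometric measure theory, see \cite[Theorems 2.56 and 3.59]{AFP} and \cite[Section 5.7]{EG}. First, let $Z$ have locally finite perimeter in a domain $\Omega$, and let neither $Z$ nor $\Omega\setminus Z$ be null. Then there is a compact subset $\Sigma\subset\Omega$ of a $C^1$ hypersurface, with $\Hd(\Sigma)>0$, such that at each point of $\Sigma$ the blow-ups of $Z$ converge in $L^1_{\rm loc}$ to a half-space bounded by the tangent plane. Second, for every Radon measure $\nu$,
\begin{equation}\label{density}
\nu(B_r(x)\setminus\Sigma)=o(r^{N-1})\quad\text{for }\Hd\text{-a.a.\,}x\in\Sigma.
\end{equation}

\section{Small solutions}\label{S3}

Throughout this section (H$_1$) holds and $q>2$ is arbitrary. We set
\[
\delta=\frac{2(q-2)}{q(N+2)},\qquad m=\frac{q+1}{\delta},
\]
and we let $c_0=c_0(N)\in(0,1/64)$ be a sufficiently small constant. The first proposition expresses the superlinearity of the rough term.

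\begin{proposition}\label{prop:approx}
Let $u$ be a solution in $B_R$ with $|u|\le1$, $R\le1$ and $R\|V\|_\infty\le c_0$. If $\rho+\ell\le R$, then there is $h\in W^{1,2}(B_\rho)$ with $\Delta h+Vh=0$ and
\[
\|u-h\|_\rho\le C\ell^{-q}\|u\|_{\rho+\ell}^{1+\delta}.
\]
\end{proposition}

\begin{proof}
Put $M=\|u\|_{\rho+\ell}$. As $c_0$ is small, $-\Delta-V$ is coercive on $W^{1,2}_0(B_\rho)$. Let $h$ solve $\Delta h+Vh=0$ with $w=u-h\in W^{1,2}_0(B_\rho)$. By coercivity and Lemma \ref{lem:basic}(i), we have $\|\nabla w\|_\rho\le C\ell^{-q/2}M$.

Let $v\in W^{1,2}_0(B_\rho)$ solve $-\Delta v-Vv=\operatorname{sgn}w$. The maximum principle and the gradient estimate in a ball give $|\nabla v|\le C$. Hence $v$, extended by zero, is an admissible test function. By \eqref{Gbound} and Lemma \ref{lem:basic}(i),
\[
\int_{B_\rho}|w|\dd x=\int_{B_\rho}(\nabla w\cdot\nabla v-Vwv)\dd x=-\int_{B_\rho}G_u\cdot\nabla v\dd x\le C\left(\ell^{-q}M^2\right)^{1/q'}.
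\]
We conclude with Nash's inequality $\|w\|_{L^2}\le C\|\nabla w\|_{L^2}^{N/(N+2)}\|w\|_{L^1}^{2/(N+2)}$.
\end{proof}

\begin{proposition}\label{prop:vanish}
There is $\eps_0>0$ with the following property. Let $u$ be as in Proposition \ref{prop:approx}, let $0$ be a zero of infinite order, and let $\|u\|_r\le\eps_0r^m$ for all $r\le R$. Then $u=0$ in $B_{R/2}$.
\end{proposition}

\begin{proof}
Let $M(r)=\|u\|_r$ and $S(\rho)=\sup_{r\le\rho}r^{-m}M(r)$.

{\bf Claim:} There is $c_1>0$ such that, if $\tau\ge4m$, $\rho\le R$ and $S(\rho)\le c_1\tau^{-m}$, then
\begin{equation}\label{claim}
M(r)\le\ee^2M(\rho)(r/\rho)^{\tau/2}\quad\text{for all }r\le\rho.
\end{equation}

We may assume $M(\rho)>0$. The function $\Psi(r)=r^\tau\ee^{-\tau r/2}$ satisfies $\tau/2\le r\Psi'/\Psi\le\tau$ on $(0,1]$. Since $0$ is a zero of infinite order, $M/\Psi$ attains its maximum over $(0,\rho]$ at some $r_*$. Put $d=1/\tau$ and $M_*=M(r_*)>0$.

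Suppose that $r_*\ee^{2d}\le\rho$. Then $M(r_*\ee^{2d})\le\ee^2M_*$ and $M(r_*\ee^{\pm d})\le P_\pm M_*$, where $P_\pm=\Psi(r_*\ee^{\pm d})/\Psi(r_*)\ge\ee^{-1}$ and
\[
P_+P_-=\exp\big(-\tau r_*(\cosh d-1)\big)\le\exp\Big(-\frac{r_*}{2\tau}\Big).
\]
We apply Proposition \ref{prop:approx} on the ball of radius $r_*\ee^d$ with $\ell=r_*/\tau$. Since $M_*\le c_1(r_*/\tau)^m$, we get $\|u-h\|_{r_*\ee^d}\le\kappa M_*$ with
\[
\kappa=C(\tau/r_*)^qM_*^\delta\le Cc_1^\delta\,r_*/\tau.
\]
For small $c_1$ we have $\kappa<1$, and Lemma \ref{lem:three} gives
\[
(1-\kappa)^2\le\exp\Big(\frac{16c_0r_*}{\tau}\Big)(P_++\kappa)(P_-+\kappa)\le(1+\ee\kappa)^2\exp\Big(-\frac{r_*}{4\tau}\Big).
\]
This is impossible if $c_1$ is small enough. Hence $r_*>\rho\ee^{-2d}$, and so $M(r)\le M(\rho)\Psi(r)/\Psi(r_*)\le\ee^2M(\rho)\Psi(r)/\Psi(\rho)$. This proves the Claim.

From \eqref{claim} and $\tau/2-m\ge\tau/4$ we obtain
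\[
S\big(\rho\ee^{-1/\sqrt\tau}\big)\le\ee^{2-\sqrt\tau/4}S(\rho).
\]
Choose $\tau_0\ge\max\{4m,9\}$ with $\ee^{2-\sqrt{\tau_0}/4}\le4^{-m}$. Set $\eps_0=c_1\tau_0^{-m}$, $\tau_k=4^k\tau_0$, $\rho_0=R$ and $\rho_{k+1}=\rho_k\ee^{-1/\sqrt{\tau_k}}$. By induction $S(\rho_k)\le c_1\tau_k^{-m}$ for all $k$. Since $\rho_k\ge R\ee^{-2/\sqrt{\tau_0}}\ge R/2$, it follows that $S(R/2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $x_0=0$. After dividing $u$ by a constant, which only changes $\Lambda$, we have $|u|\le1$ near $0$. All assumptions of Proposition \ref{prop:vanish} then hold for small $R$.
\end{proof}

Next we replace the zero of infinite order by a zero set of positive measure.

\begin{proposition}\label{prop:small}
For every $\theta>0$ there is $\eps>0$ such that every solution in $B_5$ with $|u|\le\eps$, $\|V\|_\infty\le\eps$ and $|\{u=0\}\cap B_1|\ge\theta$ vanishes in $B_1$.
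\end{proposition}

\begin{proof}
{\bf Step I:} For all $\theta',\lambda>0$ there is $\eps'>0$ such that every solution $v$ in $B_1$ with $|v|\le\eps'$, $\|V\|_\infty\le\eps'$ and $|\{v=0\}\cap B_1|\ge\theta'|B_1|$ satisfies $\sup_{B_{1/2}}|v|\le\lambda\sup_{B_1}|v|$.

Otherwise there is a sequence $v_k$ violating this with $\eps'\to0$. The functions $v_k/\sup_{B_1}|v_k|$ are solutions bounded by one, with weights and potentials tending to zero uniformly. By Lemma \ref{lem:basic}(i) and \eqref{Gbound}, a subsequence converges in $L^2(B_1)$ to a harmonic function. The limit vanishes on a set of positive measure, so it is zero. By Lemma \ref{lem:basic}(ii) the convergence is uniform on $B_{1/2}$, a contradiction.

{\bf Step II:} Let $Z=\{u=0\}$ and $\theta'=\theta/(2\cdot5^N|B_2|)$. There is $x_1\in B_1$ with $|Z\cap B_r(x_1)|\ge\theta'|B_r|$ for all $r\le4$. If not, Vitali's lemma covers $B_1$ by balls $B_{r_i}(x_i)$ violating this inequality such that the balls $B_{r_i/5}(x_i)\subset B_2$ are disjoint. Then $|Z\cap B_1|\le5^N\theta'|B_2|<\theta$, which is false.

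{\bf Step III:} Let $v=u_{x_1,4}$ and $s_k=2^k\sup_{B_{2^{-k}}}|v|$. We apply Step I with $\lambda=2^{-m-1}$ to the rescalings $v_{0,2^{-k}}$. For small $\eps$ we get by induction $s_{k+1}\le2^{-m}s_k$, and hence $\sup_{B_r}|v|\le C\eps r^{m+1}$ for $r\le1$. Since $s_k$ and the rescaled potentials tend to zero, Step I applies for large $k$ with any prescribed $\lambda$. So $0$ is a zero of infinite order of $v$. Proposition \ref{prop:vanish} gives $v=0$ in $B_{1/2}$, that is, $u=0$ in $B_2(x_1)\supset B_1$.
\end{proof}

\section{The nodal set below the critical exponent}\label{S4}

In this section (H$_1$) and (H$_2$) hold. Hypothesis (H$_2$) says precisely that there is $\kappa>q-1$ with $W^{1,2}(S^{N-1})\hookrightarrow L^{2\kappa}(S^{N-1})$. We put $\kappa_0=\frac{N+1}{N-1}$, so that $W^{1,2}(B_1)\hookrightarrow L^{2\kappa_0}(B_1)$. We fix $\eta\in(0,1/2)$ with
\begin{equation}\label{eta}
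(1-2\eta)(\kappa-1)\ge q-2+3q\eta,\qquad(1-\eta)(\kappa_0-1)\ge2\eta.
\end{equation}
The next proposition is the only place where (H$_2$) enters.

\begin{proposition}\label{prop:sup}
Let $u$ be a solution in $B_{10}$ with $\|V\|_\infty\le1$, $|\{u=0\}\cap B_1|\ge\theta>0$ and
\begin{equation}\label{strips}
\int_{B_{10}\cap\{|u|<2^j\}}E_u\dd x\le L\,2^{(1+\eta)j}\quad\text{for all }j\ge0.
\end{equation}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\sup_{B_6}|u|\le K$, where $K=K(\theta,L)$.
\item There is $L_0=L_0(\theta)>0$ such that $u=0$ in $B_1$ whenever $L\le L_0$ and $\|V\|_\infty\le L_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) It suffices to bound $u$ from above. For $j\ge1$ let $D_j=\{2^{j-1}<u\le2^j\}$ and $w_j=\min\{(u-2^{j-1})^+,2^{j-1}\}$. We say that $P(a,\rho)$ holds if
\[
\int_{B_\rho\cap D_j}E_u\dd x\le C2^{aj}\quad\text{for all }j\ge1,
\]
with $C$ depending only on $a$, $\rho$, $\theta$, $L$ and the data. By \eqref{strips}, $P(1+\eta,10)$ holds.

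{\bf Claim:} If $a\le1+\eta$ and $7\le\rho'<\rho\le10$, then $P(a,\rho)$ implies $P(a-\eta,\rho')$.

Since $w_j$ vanishes on a set of measure at least $\theta$, the Sobolev-Poincar\'e inequality gives $\|w_j\|^2_{L^{2\kappa_0}(B_\rho)}\le C2^{aj}$. Hence
\begin{equation}\label{levels}
|B_\rho\cap\{u>2^j\}|\le C2^{(a-2)\kappa_0j}.
\end{equation}
By \eqref{eta} we have $1+(a-2)\kappa_0\le a-1-2\eta<0$, and so
\begin{equation}\label{pot}
\int_{B_\rho\cap\{u>2^{j-1}\}}u\dd x\le C2^{(a-1-2\eta)j}.
\end{equation}
Put $b=a+\eta$. By Fubini's theorem there is a set of radii $r\in(\rho',\rho)$ of positive measure such that $w_j\in W^{1,2}(\partial B_r)$ and
\[
\int_{\partial B_r}\left(E_u\one_{D_j}+w_j^2\right)\dd\Hd\le C2^{bj}\quad\text{for all }j\ge1.
\]
Sobolev's inequality on the sphere, applied to $w_{j-1}$, gives $\Hd(\partial B_r\cap D_j)\le C2^{(b-2)\kappa j}$. For $j=1$ this bound is trivial. By H\"older's inequality and \eqref{Gbound},
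\[
\int_{\partial B_r\cap D_j}|\sigma_u|\dd\Hd\le C\sum_{s\in\{2,q\}}2^{(b(1-1/s)+(b-2)\kappa/s)j}.
\]
Since $2-b\ge1-2\eta$, it follows from \eqref{eta} that for both values of $s$
\[
b\Big(1-\frac1s\Big)+\frac{(b-2)\kappa}{s}=b-1+\frac{s-2-(2-b)(\kappa-1)}{s}\le a-1-2\eta<0.
\]
We now test the equation with $w_j$ times radial cut-off functions approximating $\one_{B_r}$. For almost every $r$ as above, summing the last estimate over the strips and using \eqref{pot}, we get
\[
\int_{B_r\cap D_j}E_u\dd x\le2^{j}\int_{\partial B_r\cap\{u>2^{j-1}\}}|\sigma_u|\dd\Hd+2^j\int_{B_r\cap\{u>2^{j-1}\}}u\dd x\le C2^{(a-2\eta)j}.
\]
This proves the Claim.

After finitely many applications of the Claim, \eqref{levels} gives $\|u^+\|_{L^{Nq}(B_7)}\le C$. Let $A(k,r)=|B_r\cap\{u>k\}|$, $k'>k\ge1$ and $6\le r<r+\ell\le7$. By H\"older's inequality, the right-hand side of \eqref{cacc} for $w=(u-k)^+$ is at most $C\ell^{-q}A(k,r+\ell)^{1-1/N}$. We apply the inequality $\int v^2\le C|\{v\ne0\}|^{2/N}\int|\nabla v|^2$ to $v=\chi^{q/2}w$ and obtain
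\[
(k'-k)^2A(k',r)\le C\ell^{-q}A(k,r+\ell)^{1+1/N}.
\]
The usual iteration \cite[Lemma 7.1]{Gi} yields $A(K,6)=0$ for some $K=K(\theta,L)$.

(ii) Let $L\le1$. By (i) we have $|u|\le K(\theta,1)$ in $B_6$, so \eqref{strips} gives $\|\nabla u\|_6^2\le CL$. Poincar\'e's inequality and Lemma \ref{lem:basic}(ii) show that $|u|\le C\sqrt L$ in $B_5$. Now Proposition \ref{prop:small} applies.
\end{proof}

Condition \eqref{strips} holds at most places because the flux through the level sets is bounded. Let $u$ be a solution in $\Omega$ and let $\Omega'\Subset\Omega''\Subset\Omega$ be open. We test with $\chi\max\{-s,\min\{u,s\}\}$, where $\chi=1$ on $\Omega''$. This gives
\[
\int_{\Omega''\cap\{|u|<s\}}E_u\dd x\le Cs\quad\text{for all }s>0,
\]
with $C$ depending on $u$ and $\Omega''$. Hence the measures
\[
\dd\lambda_r=\frac1r\sum_{j\ge0}2^{-(1+\eta)j}E_u\one_{\Omega''\cap\{|u|<2^jr\}}\dd x
\]
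have total mass bounded independently of $r$. If $B_{10r}(x)\subset\Omega''$, then by scaling
\begin{equation}\label{good}
\lambda_r(B_{10r}(x))\le Lr^{N-1}\quad\Longrightarrow\quad u_{x,r}\text{ satisfies \eqref{strips}}.
\end{equation}

\begin{proposition}\label{prop:perimeter}
If $u$ is a solution in $\Omega$, then $Z=\{u=0\}$ has locally finite perimeter in $\Omega$.
\end{proposition}

\begin{proof}
For small $r$, consider the cubes $Q$ of a grid of side $r/(2\sqrt N)$ which meet $\Omega'$, and denote their centers by $x_Q$. Let $Z_r$ be the union of those with $|Z\cap Q|\ge|Q|/2$. By Lebesgue's density theorem, $\one_{Z_r}\to\one_Z$ in $L^1(\Omega')$.

Let $L_0=L_0(\theta)$ with $\theta=\frac12(2\sqrt N)^{-N}$. Call $Q$ exceptional if $\lambda_r(B_{10r}(x_Q))>L_0r^{N-1}$. There are at most $Cr^{1-N}$ exceptional cubes. If $Q\subseteq Z_r$ is not exceptional, then $u=0$ in $B_r(x_Q)$ by \eqref{good} and Proposition \ref{prop:sup}(ii). This ball contains all cubes sharing a face with $Q$. So every boundary face of $Z_r$ in $\Omega'$ belongs to an exceptional cube. The perimeter of $Z_r$ in $\Omega'$ is therefore bounded, and the assertion follows by lower semicontinuity.
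\end{proof}

We now introduce the flux through the nodal set. Testing with $\chi\min\{u^+/s,1\}$ and letting $s\to0$, we see that
\begin{equation}\label{nu}
\int\chi\dd\nu_u:=\int\left(Vu^+\chi-\sigma_{u^+}\cdot\nabla\chi\right)\dd x=\lim_{s\to0}\frac1s\int_{\{0<u<s\}}\chi E_u\dd x
\end{equation}
defines a nonnegative Radon measure $\nu_u$. Since $\sigma_u=\sigma_{u^+}-\sigma_{u^-}$, the equation gives $\nu_{-u}=\nu_u$. The measure associated with $u_{x,r}$ is $r^{1-N}\nu_u(x+r\,\cdot)$.

\begin{proposition}\label{prop:rigid}
Let $u_k$ be solutions in $B_6$, for weights bounded by $\Lambda$ and potentials bounded by one, with $|u_k|\le K$. Suppose that $u_k\to0$ in measure on $B_6\cap\{x_N<0\}$ and that $\nu_{u_k}(B_6\cap\{x_N>s\})\to0$ for every $s>0$. Then $u_k\to0$ in $L^2(B_6)$.
\end{proposition}

\begin{proof}
Let $u$ be one of the $u_k$ and let $0<\lambda<1$. We test with $\chi^q\big(\lambda^{-1}-(u^++\lambda)^{-1}\big)$ and use \eqref{nu} to get
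\[
\int\frac{\chi^qE_{u^+}}{(u^++\lambda)^2}\dd x=\frac1\lambda\int\chi^q\dd\nu_u+\int\frac{\sigma_{u^+}\cdot\nabla\chi^q-Vu^+\chi^q}{u^++\lambda}\dd x.
\]
The same identity holds for $u^-$. Young's inequality and the bound $(u^\pm+\lambda)^{q-2}\le(K+1)^{q-2}$ give
\begin{equation}\label{log}
\int\chi^q|\nabla\log(u_k^\pm+\lambda)|^2\dd x\le C(K,\chi)+\frac2\lambda\int\chi^q\dd\nu_{u_k}.
\end{equation}
By Lemma \ref{lem:basic}(i), every subsequence has a further subsequence converging in $L^2(B_6)$ and weakly in $W^{1,2}_{\rm loc}(B_6)$ to some $v$. We have $v=0$ on the lower half-ball, and we must show that $v=0$.

Let $U\subseteq B_6$ be a domain in which $\nu_{u_k}\to0$ on compact sets. By \eqref{log}, $\nabla\log(v^\pm+\lambda)$ is bounded in $L^2_{\rm loc}(U)$ as $\lambda\to0$. By Poincar\'e's inequality, each of $v^+$ and $v^-$ is therefore either zero in $U$ or positive a.e.\ in $U$.

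We first take for $U$ the upper half-ball. The functions $v^+$ and $v^-$ cannot both be positive a.e.\ there, so one of them, say $v^-$, vanishes in all of $B_6$. By Lemma \ref{lem:basic}(i) and \eqref{Gbound}, $\sigma_{u_k^-}\to0$ in $L^1_{\rm loc}(B_6)$. Since $\nu_{u_k}=\nu_{-u_k}$, formula \eqref{nu} shows that $\nu_{u_k}\to0$ on compact subsets of $B_6$. So we may take $U=B_6$. As $v^+$ vanishes on the lower half-ball, we conclude that $v^+=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
Suppose that $Z=\{u=0\}$ has positive measure. By Proposition \ref{prop:perimeter}, there is a compact set $\Sigma$ as described at the end of Section \ref{S2}. Choose $\Omega'\supset\Sigma$. Since $\Hd(\Sigma\cap B_r(y))\le Cr^{N-1}$ for all $y$ and $r$, Fubini's theorem gives
\[
\int_\Sigma r^{1-N}\lambda_r(B_{10r}(x))\dd\Hd(x)\le C\lambda_r(\Omega'')\le C.
\]
By Fatou's lemma and \eqref{density}, there are $x\in\Sigma$, $L<\infty$ and $r_k\to0$ such that
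\[
\lambda_{r_k}(B_{10r_k}(x))\le Lr_k^{N-1},\qquad\nu_u(B_{6r_k}(x)\setminus\Sigma)=o(r_k^{N-1}).
\]
Let $u_k=u_{x,r_k}$. After a rotation, the sets $\{u_k=0\}$ converge in $L^1_{\rm loc}$ to $\{x_N<0\}$, and the rescalings of $\Sigma$ lie locally in arbitrarily thin neighborhoods of $\{x_N=0\}$. By \eqref{good} and Proposition \ref{prop:sup}(i), the $u_k$ are uniformly bounded in $B_6$. Proposition \ref{prop:rigid} and Lemma \ref{lem:basic}(ii) show that $u_k\to0$ uniformly in $B_5$. By Proposition \ref{prop:small}, $u_k=0$ in $B_1$ for large $k$. This contradicts $|\{u_k=0\}\cap B_1|\to|B_1|/2$.

Hence $|Z|=0$, and Theorem \ref{thm:local} excludes zeros of infinite order.
\end{proof}

\section{A solution vanishing on a half-space}\label{S5}

Let $q>2$ and $(N-3)(q-2)>2$, so that $N\ge4$. We put $n=N-1$ and write $x=(y,t)\in\R^n\times\R$.

For $\alpha=q/2$, the numbers $n\alpha+1-q$ and $1+(N-3)\alpha$ are equal and larger than $n$. Taking $\alpha$ slightly smaller than $q/2$, we find $\beta$ with
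\begin{equation}\label{exponents}
n<n\alpha+1-q<\beta<1+(N-3)\alpha.
\end{equation}
Then $\gamma=\beta-n>0$ and $1<\beta/(N-2)<\alpha$.

For a small number $h_0>0$ let $\T=\R^n/h_0\mathbb Z^n$ and $\mathcal C=\T\times(0,\infty)$. Let $P_\tau$ be the Poisson kernel of $\mathcal C$ at height $\tau$. Since $|\nabla P_\tau|\le C_N\tau^{-1}P_\tau$, we can fix $A\ge1$, independent of $h_0$, such that
\begin{equation}\label{poisson}
|P_\tau(y)-P_\tau(y')|\le2^{-\gamma-1}P_\tau(y)\quad\text{if }|y-y'|\le\sqrt n\,\tau/A.
\end{equation}
Constants below may depend on $A$, $\alpha$ and $\beta$, but not on $h_0$, which will be decreased finitely many times. For $j\ge0$ we set
\[
h_j=2^{-j}h_0,\quad t_j=Ah_j,\quad s_j=h_j^\alpha,\quad m_j=h_j^\beta,\quad b_j=m_j^{1/(N-2)}.
\]
The ratios $s_j/b_j$, $b_j/h_j$ and $h_js_j^{N-3}/m_j$ are positive powers of $h_j$, and hence uniformly small.

\subsection*{The weights}
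Let $\mathcal Q_j$ be the family of dyadic cubes of $\T$ of side $h_j$. A cube $Q\in\mathcal Q_j$ has center $y_Q$ and, if $j\ge1$, parent $\hat Q$. With $\omega=(1,2,0,\dots,0)/16$ we define
\[
x_Q=(y_Q,t_j),\qquad v_Q^\pm=(y_Q\pm h_j\omega,t_j).
\]
The segments of level $j$ are the \emph{edges} $I_Q^\pm=[v^\pm_{\hat Q},v^\pm_Q]$, for $j\ge1$, and the \emph{links} $J_Q^\pm=[v_Q^\pm,x_Q]$. The vector $\omega$ is not parallel to the difference of the centers of two siblings, so edges of opposite signs do not meet. Thus segments meet only at common endpoints. Up to similarity there are finitely many local configurations. Hence a segment of level $j$ has distance at least $ch_j$ from every segment which it does not meet, and the angles at common endpoints are bounded below.

The \emph{tube} of a segment of level $j$ is its closed $s_j$-neighborhood. The \emph{pieces} are all tubes and the closed balls $B_Q=\overline B_{b_j}(x_Q)$. For a sequence $\theta=(\theta_Q)$ with entries in $[-1,1]$, we give weight one to the balls and to the tubes of edges, and weight $\max\{\pm\theta_Q,0\}$ to the tube of $J_Q^\pm$. Let $\mu_\theta(x)$ be the largest weight of a piece containing $x$, and zero outside the pieces. So $B_Q$ is connected to the positive tree if $\theta_Q>0$ and to the negative tree if $\theta_Q<0$.

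Let $\zeta_j(t)$ be a smooth cut-off function, equal to $1$ for $t\le\frac58t_j$ and to $0$ for $t\ge\frac78t_j$, with $|\zeta_j^{(i)}|\le Ch_j^{-i}$. Let $U$ be the union of the pieces with their radii doubled. The support of $\nabla\zeta_j$ meets $U$ only along edges of level $j+1$. By the first inequality in \eqref{exponents},
\begin{equation}\label{cut}
\int_U\left(|\nabla\zeta_j|^2+|\nabla\zeta_j|^q\right)\dd x\le C2^{nj}h_j^{1-q}s_j^{n}\to0\quad\text{as }j\to\infty.
\end{equation}

\subsection*{The minimizers}
Let $Q_0$ be the cube of level zero, and call $B_{s_0}(v^\pm_{Q_0})$ the \emph{roots}. Consider the Lipschitz functions on $\mathcal C$ which vanish for small $t$, are constant for large $t$, and equal $\pm1$ on the respective roots. Let $\mathcal K_\theta$ be their closure in the norm $\|\nabla v\|_{L^2}+\|\mu_\theta^{1/q}\nabla v\|_{L^q}$. Let $u_\theta$ be the unique minimizer in $\mathcal K_\theta$ of
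\[
\mathcal I_\theta(v)=\int_{\mathcal C}\Big(\frac12|\nabla v|^2+\frac{\mu_\theta}{q}|\nabla v|^q\Big)\dd x.
\]
By truncation $|u_\theta|\le1$. Moreover, $u_\theta$ solves \eqref{eq} with $V=0$ in $\mathcal C$ outside the roots, and it is harmonic outside the pieces.

For a set $X$ and $s>0$, we call $\min\{1,(2-\operatorname{dist}(\cdot,X)/s)^+\}$ the cut-off function of the $s$-neighborhood of $X$. The cut-off function of a union of such neighborhoods is the supremum of the individual ones. For a piece of level $j$ its Dirichlet integral is at most $Cm_j$, and
\begin{equation}\label{sum}
\sum_{i\ge j}2^{n(i-j)}m_i=m_j\sum_{i\ge0}2^{-\gamma i}\le Cm_j.
\end{equation}
Let $\chi^\pm$ be the cut-off function of the union of the root $B_{s_0}(v_{Q_0}^\pm)$ and all pieces of positive weight connected to it. The functions $\chi^\pm$ have disjoint supports in $\mathcal C$, and $\nabla\chi^\pm=0$ a.e.\ on $\{\mu_\theta>0\}$. Comparing $u_\theta$ with $(1-\zeta_j)(\chi^+-\chi^-)$ and using \eqref{cut}, we get
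\begin{equation}\label{total}
\mathcal I_\theta(u_\theta)\le Cm_0.
\end{equation}

\begin{proposition}\label{prop:cont}
If $\theta^k\to\theta$ in each entry, then $\nabla u_{\theta^k}\rightharpoonup\nabla u_\theta$ in $L^2(\mathcal C)$.
\end{proposition}

\begin{proof}
By \eqref{total}, a subsequence converges weakly to some $u$ with $|u|\le1$ and zero trace on $\{t=0\}$. Only finitely many pieces meet $\{t>t_{j+1}\}$. So for every $\eps\in(0,1)$ we have $\mu_{\theta^k}\ge(1-\eps)\mu_\theta$ on this set for large $k$. It follows that $\mathcal I_\theta(u)\le\liminf_k\mathcal I_{\theta^k}(u_{\theta^k})$. It also follows that $(1-\zeta_j)u_{\theta^k}$ is eventually bounded in the weakly closed set $\mathcal K_\theta$, so $(1-\zeta_j)u\in\mathcal K_\theta$. By Hardy's inequality and \eqref{cut}, $\zeta_ju\to0$ in norm, and therefore $u\in\mathcal K_\theta$.

For each Lipschitz competitor $v$ we have $\mathcal I_{\theta^k}(u_{\theta^k})\le\mathcal I_{\theta^k}(v)\to\mathcal I_\theta(v)$. Hence $u$ is the minimizer $u_\theta$.
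\end{proof}

From now on we write $u=u_\theta$ and $\mathcal D(v)=\int_{\mathcal C}\nabla u\cdot\nabla v\dd x$. For $Q\in\mathcal Q_j$ let $\psi_Q$ be the continuous function which equals $1$ on $B_Q$, vanishes outside $B_{2b_j}(x_Q)$, and is harmonic in between. The \emph{charge} of $B_Q$ is
\begin{equation}\label{charge}
a_Q(\theta)=\mathcal D(\psi_Q)=c_Nm_j\Big((u)_{\partial B_Q}-(u)_{\partial B_{2b_j}(x_Q)}\Big),
\end{equation}
where $c_N>0$ depends only on $N$.

\begin{proposition}\label{prop:sign}
Let $h_0$ be small and $Q\in\mathcal Q_j$. If $\theta_Q=\pm1$, then $\pm a_Q(\theta)\ge c_Nm_j/2$, whatever the other entries of $\theta$ are. For all $\theta$, the mean of $\pm u$ over $B_{s_j}(v_Q^\pm)$ is at least $5/6$.
\end{proposition}

\begin{proof}
We treat the upper sign, the other case being the same.

{\bf Step I:} The energy in the tree.

Let $T_Q$ be the union of the tubes of $I^+_{Q'}$ for $Q'\subsetneq Q$, together with the tubes of $J^+_{Q'}$ and the balls $B_{Q'}$ for those $Q'\subseteq Q$ with $\theta_{Q'}>0$. We claim that
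\begin{equation}\label{subtree}
\mathcal E_Q:=\int_{T_Q}\mu_\theta|\nabla u|^q\dd x\le Cm_j.
\end{equation}
For $j=0$ this follows from \eqref{total}. Let $j\ge1$. For $z$ in the middle third of $I_Q^+$, let $Y$ be the intersection of the tube of $I_Q^+$ with $B_{2s_j}(z)$. There are at least $ch_j/s_j$ disjoint sets of this form, all contained in $T_{\hat Q}$. So we can choose $z$ such that
\[
\int_Y|\nabla u|^q\dd x\le C(s_j/h_j)\mathcal E_{\hat Q}.
\]
Let $\chi$ be the cut-off function of the union of $T_Q$ and the $s_j$-neighborhood of $[z,v_Q^+]$. By \eqref{sum}, $\int|\nabla\chi|^2\le Cm_j$. By the separation of the segments, $\nabla\chi=0$ a.e.\ on $\{\mu_\theta>0\}\setminus Y$, while $|\nabla\chi|\le1/s_j$ on $Y$.

We apply \eqref{cacc} with $w=u-(u)_Y$ and the cut-off function $\chi(1-\zeta_i)$, and let $i\to\infty$ using \eqref{cut}. Poincar\'e's inequality on the convex set $Y$ then gives
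\[
\mathcal E_Q\le Cm_j+Cs_j^{-q}\int_Y|u-(u)_Y|^q\dd x\le Cm_j+C(s_j/h_j)\mathcal E_{\hat Q}.
\]
Since $m_{j-1}=2^\beta m_j$ and $s_j/h_j$ is small, \eqref{subtree} follows by induction.

{\bf Step II:} The values of $u$ on the tree.

Put $\varkappa=(\beta+q-1-n\alpha)/q$, which is positive by \eqref{exponents}. Let $X$ be a tube of level $j$ and weight one in $T_{Q_0}$. By \eqref{subtree}, $\int_X|\nabla u|^q\le Cm_j$. As $z$ moves along the axis of $X$, the mean of $u$ over $B_{s_j}(z)$ changes by at most
\[
Cs_j^{-n}\int_X|\nabla u|\dd x\le C\left(h_j^{q-1}s_j^{-n}m_j\right)^{1/q}=Ch_j^\varkappa.
\]
By Poincar\'e's inequality, the same bound holds for the change of radius from $s_j$ to $s_{j+1}$ at an endpoint. Starting from the root and summing, we see that the mean over $B_{s_j}(v_Q^+)$ is at least $1-Ch_0^\varkappa$. If $\theta_Q=1$, the same holds for the mean over $B_{s_j}(x_Q)$. In that case, differentiating spherical means and using H\"older's inequality, we get
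\begin{align*}
\big|(u)_{\partial B_Q}-(u)_{B_{s_j}(x_Q)}\big|&\le C\int_{B_Q}|\nabla u|\max\{s_j,|x-x_Q|\}^{-n}\dd x\\
&\le C\big(b_j^{q-1}s_j^{-n}m_j\big)^{1/q}\le Ch_j^\varkappa.
\end{align*}
For small $h_0$, all these means are therefore at least $5/6$.

{\bf Step III:} The values of $u$ away from the tree.

To the ball $B_Q$ we associate the potential $m_j|x-x_Q|^{2-N}$. To the tube of a segment $I$ of level $j$ we associate $Cs_j^{N-3}\int_I|x-z|^{2-N}\dd\mathcal H^1(z)$, with $C$ so large that it is at least one on the tube. We multiply each potential by a smooth cut-off function at scale $h_j$, which equals one within distance $h_j/100$ of the center or segment and vanishes beyond distance $h_j/50$. The sum $W_j$ of these functions over level $j$ satisfies
\[
\Delta W_j\le C_1m_jh_j^{-N}\one_{\{t<3t_j\}}.
\]
Let $w_j(t)$ solve $-w_j''=C_1m_jh_j^{-N}\one_{(0,3t_j)}$ with $w_j(0)=0$ and $w_j'(3t_j)=0$. Then $0<w_j\le Cm_jh_j^{2-N}$ for $t>0$. The function $W=\sum_j(W_j+w_j)$ is superharmonic in $\mathcal C$ and exceeds one on all pieces.

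Hence $(|u|-W)^+$ is subharmonic in $\mathcal C$. Its mean over $\T\times\{t\}$ is a bounded, nonnegative, convex function of $t>0$ which tends to zero as $t\to0$. So it vanishes, and $|u|\le W$.

We estimate the mean of $W$ over $\partial B_{2b_j}(x_Q)$. The ball $B_Q$ contributes $2^{2-N}\le1/4$. By Newton's theorem the two links $J_Q^\pm$ contribute at most $C(s_j/b_j)^{N-3}$. All other terms together contribute at most $Ch_0^{\beta+2-N}$. So the mean of $|u|$ over this sphere is at most $1/3$ for small $h_0$. Together with Step II and \eqref{charge}, this finishes the proof.
\end{proof}

Next we show that, when tested against harmonic functions, the sources of $u$ act as point charges $a_Q$ up to a small error. Let $\xi_0=1-\zeta_0$ and $\xi_j=\zeta_{j-1}-\zeta_j$ for $j\ge1$. For a bounded harmonic function $H$ on $\mathcal C$ we set $H_j=H(\cdot,t_j)$.

\begin{proposition}\label{prop:error}
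There are functions $e_j=e_j(\theta)\in L^\infty(\T)$ such that, for every bounded harmonic function $H$ on $\mathcal C$,
\begin{equation}\label{decomp}
\mathcal D(\xi_jH)=\sum_{Q\in\mathcal Q_j}a_QH(x_Q)+\int_\T e_jH_{j+2}\dd y.
\end{equation}
They satisfy $\|e_j\|_\infty\le\eps h_j^\gamma$, where $\eps$ is independent of $j$ and $\theta$ and tends to zero with $h_0$. The map $\theta\mapsto e_j(\theta)$ is continuous from the product topology into $L^1(\T)$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth, equal to one on all tubes which meet $\operatorname{supp}\xi_j$, supported in the $3s_j$-neighborhood of their axes, and such that $|\nabla^i\chi|\le Cs_j^{-i}$ for $i\le2$. Below, sums run over $Q\in\mathcal Q_j$. On all pieces we have
\[
\xi_jH=\sum\psi_QH+\chi\Big(\xi_j-\sum\psi_Q\Big)H.
\]
The Euler-Lagrange equation gives $\mathcal D(v)=0$ for every variation $v$ which vanishes on all pieces. Hence $\mathcal D(\xi_jH)=\sum a_QH(x_Q)+R_j(H)$, where
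\[
R_j(H)=\sum\mathcal D\big(\psi_Q(H-H(x_Q))\big)+\mathcal D\Big(\chi\Big(\xi_j-\sum\psi_Q\Big)H\Big).
\]
This expression only involves the values of $H$ on a compact subset of $\{t\ge\frac58t_j\}$.

Let now $H$ be positive and harmonic on $\{t>t_{j+2}\}$. By Harnack's inequality and gradient estimates, $H+h_j|\nabla H|\le CH(x_Q)$ on the part of this compact set lying over $Q$. Since $|u|\le1$, the number $|\mathcal D(v)|$ is at most the total variation of $\Delta v$ for compactly supported $v$. For $v=\psi_Q(H-H(x_Q))$ this variation is at most $Cm_j(b_j/h_j)H(x_Q)$. In the last term of $R_j(H)$, each cube contributes at most $Ch_js_j^{N-3}H(x_Q)$. Indeed, the absolutely continuous part of the Laplacian is $O(s_j^{-2}H(x_Q))$ on a set of volume $O(h_js_j^n)$, and the surface part has mass $O(s_j^nb_j^{-1}H(x_Q))$. Thus
\[
|R_j(H)|\le C\big(m_jb_j/h_j+h_js_j^{N-3}\big)\sum H(x_Q).
\]
Define $e_j(y')$ as the value of $R_j$ on the function $(y,t)\mapsto P_{t-t_{j+2}}(y-y')$. Then \eqref{decomp} follows from Poisson's formula. The bound for $e_j$ follows from $h_j^n\sum P_{t_j-t_{j+2}}(y_Q-y')\le C$ and $m_jh_j^{-n}=h_j^\gamma$. Finally, $e_j(y')$ is a bounded linear functional of $\nabla u\in L^2(\mathcal C)$ which does not depend on $\theta$. So continuity follows from Proposition \ref{prop:cont} and dominated convergence.
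\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
{\bf Step I:} Charges which cancel the errors.

For $g\in L^\infty(\T)$ let
\[
\Theta_jg(y')=\sum_{Q\in\mathcal Q_j}\int_Qg(y)\big(P_{t_{j+1}}(y-y')-P_{t_{j+1}}(y_Q-y')\big)\dd y.
\]
By \eqref{poisson}, $\|\Theta_jg\|_\infty\le2^{-\gamma-1}\|g\|_\infty$. Since $t_j-t_{j+1}=t_{j+1}$, Poisson's formula gives, for bounded harmonic $H$,
\[
\int_\T gH_j\dd y-\sum_{Q\in\mathcal Q_j}H(x_Q)\int_Qg\dd y=\int_\T(\Theta_jg)H_{j+1}\dd y.
\]
With $g_0=0$ and $e_{-1}=0$ we define recursively
\[
g_{j+1}=\Theta_jg_j+e_{j-1},\qquad a_Q^*(\theta)=-\int_Qg_j\dd y\quad\text{for }Q\in\mathcal Q_j.
\]
By induction $\|g_j\|_\infty\le C\eps h_j^\gamma$. For small $h_0$ this gives $|a_Q^*|\le c_Nm_j/4$. Each $a_Q^*$ is continuous in $\theta$. A telescoping sum yields
\begin{equation}\label{telescope}
\sum_{j=0}^{k}\Big(\sum_{Q\in\mathcal Q_j}a_Q^*H(x_Q)+\int_\T e_jH_{j+2}\dd y\Big)=\int_\T\big(g_{k+1}H_{k+1}+e_kH_{k+2}\big)\dd y,
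\end{equation}
and the right-hand side tends to zero as $k\to\infty$.

{\bf Step II:} The choice of $\theta$.

Let $\pi\colon\R\to[-1,1]$ be the nearest point projection. The map
\[
\theta\mapsto\Big(\pi\big(\theta_Q-a_Q(\theta)+a_Q^*(\theta)\big)\Big)_Q
\]
is a continuous self-map of a countable product of intervals. By the Schauder-Tychonoff theorem it has a fixed point $\theta$. If $\theta_Q=\pm1$, then $\pm(a_Q-a_Q^*)>0$ by Proposition \ref{prop:sign}, which is incompatible with the fixed point property. So $|\theta_Q|<1$, and hence $a_Q=a_Q^*$ for every $Q$. For this $\theta$, \eqref{decomp} and \eqref{telescope} give
\begin{equation}\label{zero}
\mathcal D\big((1-\zeta_k)H\big)\to0\quad\text{as }k\to\infty
\end{equation}
for every bounded harmonic function $H$ on $\mathcal C$.

{\bf Step III:} Extension by zero.

Let $\phi\in C_c^\infty(\T\times(-\infty,t_1))$ and let $H$ be the bounded harmonic extension of $\phi(\cdot,0)$ to $\mathcal C$. The function $\phi-\zeta_kH$ is Lipschitz and vanishes on $\{t=0\}$, on the roots and for large $t$. So it is an admissible variation. Also $\mathcal D(H)=0$, because $u$ has zero trace on $\{t=0\}$ and the mean of $H$ over $\T\times\{t\}$ is constant. Therefore
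\[
\int_{\mathcal C}\sigma_u\cdot\nabla\phi\dd x=\int_{\mathcal C}\sigma_u\cdot\nabla(\zeta_kH)\dd x=-\mathcal D\big((1-\zeta_k)H\big)+\int_{\mathcal C}G_u\cdot\nabla(\zeta_kH)\dd x.
\]
As $k\to\infty$, the first term on the right tends to zero by \eqref{zero}. The second does so by H\"older's inequality and \eqref{cut}.

We extend $u$ and $\mu_\theta$ by zero to $t\le0$ and regard them as periodic in $y$. We have shown that $\operatorname{div}\sigma_u=0$ in $\{t<t_1\}$ in the sense of distributions. By construction, $u$ is locally a limit of Lipschitz functions in the energy norm. Hence the test functions of Definition \ref{def} are admissible by approximation. By Proposition \ref{prop:sign}, $u$ takes both signs near every point of $\{t=0\}$. The function $u_{0,t_1/2}$ has all the required properties.
\end{proof}

\section{Least energy sign-changing solution}\label{S6}

Under (H$_3$), the energy functional of \eqref{kirchhoff} is
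\[
\varphi(u)=a_0\Phi(u)+\frac{b_0}{\vartheta}\Phi(u)^\vartheta-\int_\Omega F(x,u)\dd x.
\]
Let $\mathcal M$ be the set of all $u\in\WH$ with $u^\pm\ne0$ and $\langle\varphi'(u),u^\pm\rangle=0$. We use two results from \cite[Section 4]{CGW}. First, $\inf_{\mathcal M}\varphi$ is attained by a solution, so every least energy sign-changing solution minimizes $\varphi$ on $\mathcal M$. Second, if $z^\pm\ne0$ and $\langle\varphi'(z),\pm z^\pm\rangle\le0$ for both signs, then $\alpha z^+-\beta z^-\in\mathcal M$ for some $\alpha,\beta\in(0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:kirchhoff}]
Let $u\ne0$ be a weak solution, so that $\psi(\Phi(u))>0$. We test with $u\min\{|u|,k\}^{2s}$ and drop the nonnegative term containing $\mu$. This gives the inequalities on which Moser's iteration for the subcritical equation $-\Delta u=f(x,u)/\psi(\Phi(u))$ is based. Hence $u\in L^\infty(\Omega)$. By (H$_3$)(i) and (iii), the function $V=f(x,u)/(\psi(\Phi(u))u)$, set to zero on $\{u=0\}$, is bounded. The test functions of Definition \ref{def} belong to $\WH$. So $u$ is a solution of \eqref{eq}, and Theorem \ref{thm:uc} applies.

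For the count of nodal domains we use the standard argument of discarding a piece, see for example \cite{Sh}. Suppose that $D\subseteq\{y_0>0\}$ is neither null nor of full measure in $\{y_0>0\}$, and that $y_0\one_D\in\WH$. Then $z=y_0-y_0\one_D$ satisfies $z^\pm\ne0$ and $\nabla z=\one_{\Omega\setminus D}\nabla y_0$. Since $\psi$ is nondecreasing,
\[
\langle\varphi'(z),\pm z^\pm\rangle\le\langle\varphi'(y_0),\pm z^\pm\rangle=0.
\]
Thus $\tilde z=\alpha z^+-\beta z^-\in\mathcal M$ for some $\alpha,\beta\in(0,1]$. For $v\in\mathcal M$ we have
\begin{align*}
\varphi(v)&=\varphi(v)-\frac{1}{q\vartheta}\langle\varphi'(v),v\rangle\\
&=a_0\int_\Omega\Big[\Big(\frac12-\frac1{q\vartheta}\Big)|\nabla v|^2+\Big(\frac1q-\frac1{q\vartheta}\Big)\mu|\nabla v|^q\Big]\dd x\\
&\quad+\frac{b_0}{\vartheta}\Big(\frac12-\frac1q\Big)\Phi(v)^{\vartheta-1}\int_\Omega|\nabla v|^2\dd x+\int_\Omega\Big(\frac{f(x,v)v}{q\vartheta}-F(x,v)\Big)\dd x.
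\end{align*}
When $y_0$ is replaced by $\tilde z$, no term increases, by (H$_3$)(iv), and the term containing $b_0$ decreases strictly. Hence $\varphi(\tilde z)<\varphi(y_0)$, a contradiction. The set $\{y_0<0\}$ is treated in the same way. The two sets cover $\Omega$ up to a null set by the first part of the proof.

Finally, (H$_2$) is trivial for $N=3$. For $N\ge4$ we have $q<2^*/\vartheta$ and
\[
\frac{2^*}{q_*}=1+\frac{N-4}{(N-2)^2}\le\frac98.
\]
The ratio equals one for $N=4$. So $q<q_*$ if $N=4$ or $\vartheta\ge9/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{Strong unique continuation for general elliptic equations in 2D}, J. Math. Anal. Appl. \textbf{386} (2012).

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AKS} N. Aronszajn, A. Krzywicki, J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962).

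\bibitem{BDS} A.Kh. Balci, L. Diening, M. Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations \textbf{59} (2020).

\bibitem{BS} P. Bella, M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021).

\bibitem{BGS} S. Bhowmick, S. Ghosh, K. Saoudi, \emph{Least energy sign-changing solutions to local-nonlocal Kirchhoff-type problems}, arXiv:2611.39703.

\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989).

\bibitem{Bo} F.F. Bonsall, \emph{Domination of the supremum of a bounded harmonic function by its supremum over a countable subset}, Proc. Edinburgh Math. Soc. \textbf{30} (1987).

\bibitem{BSZ} L. Brown, A. Shields, K. Zeller, \emph{On absolutely convergent exponential sums}, Trans. Amer. Math. Soc. \textbf{96} (1960).

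\bibitem{CM} M. Colombo, G. Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. \textbf{215} (2015).

\bibitem{CGW} \'A. Crespo-Blanco, L. Gasi\'nski, P. Winkert, \emph{Least energy sign-changing solution for degenerate Kirchhoff double phase problems}, arXiv preprint, October 2023.

\bibitem{CW} \'A. Crespo-Blanco, P. Winkert, \emph{Nehari manifold approach for superlinear double phase problems with variable exponents}, Ann. Mat. Pura Appl. \textbf{203} (2024).

\bibitem{dFG} D.G. de Figueiredo, J.-P. Gossez, \emph{Strict monotonicity of eigenvalues and unique continuation}, Comm. Partial Differential Equations \textbf{17} (1992).

\bibitem{DM} C. De Filippis, G. Mingione, \emph{Nonuniform ellipticity in variational problems and regularity}, arXiv:2509.14114.

\bibitem{EG} L.C. Evans, R.F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

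\bibitem{FMM} I. Fonseca, J. Mal\'y, G. Mingione, \emph{Scalar minimizers with fractal singular sets}, Arch. Ration. Mech. Anal. \textbf{172} (2004).

\bibitem{GL} N. Garofalo, F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986).

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GM} S. Granlund, N. Marola, \emph{On the problem of unique continuation for the $p$-Laplace equation}, Nonlinear Anal. \textbf{101} (2014).

\bibitem{HS} J. Hirsch, M. Sch\"affner, \emph{Growth conditions and regularity, an optimal local boundedness result}, Commun. Contemp. Math. \textbf{23} (2021).

\bibitem{Ku} I. Kukavica, \emph{Quantitative, uniqueness, and vortex degree estimates for solutions of the Ginzburg-Landau equation}, Electron. J. Differential Equations (2000), No. 61.

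\bibitem{LD} W. Liu, G. Dai, \emph{Existence and multiplicity results for double phase problem}, J. Differential Equations \textbf{265} (2018).

\bibitem{Mi} K. Miller, \emph{Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients}, Arch. Rational Mech. Anal. \textbf{54} (1974).

\bibitem{Pl} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. \textbf{11} (1963).

\bibitem{Sh} W. Shuai, \emph{Sign-changing solutions for a class of Kirchhoff-type problem in bounded domains}, J. Differential Equations \textbf{259} (2015).

\bibitem{Zh} V.V. Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986).

\end{thebibliography}

\end{document}
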